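# Abelian groups of maximal rank on compact Kähler spaces: a proof without the minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved that a terminal compact Kähler threefold with a positive-entropy action of $\mathbb Z^2$ is either rationally connected or equivariantly bimeromorphic to a torus quotient. We give a short proof that runs no minimal model program and invokes neither abundance, nor a base-point-free theorem, nor the projective case. An elementary growth estimate shows that Grauert's criterion contracts all periodic subvarieties to points in one step. The proof works in every dimension $n\ge3$.

## 1. Introduction

Let $X$ be a connected compact Kähler space with rational singularities. An automorphism $g$ has *positive entropy* if $g^*$ has spectral radius $>1$ on $H^{1,1}_{\rm BC}(X)$. We call $G\subseteq\operatorname{Aut}(X)$ *of maximal rank* if $G\cong\mathbb Z^{\dim X-1}$ and every non-trivial element has positive entropy. By Dinh and Sibony [DS], no larger rank is possible.

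We reprove the main theorem of [Zho1].

**Theorem A (Zhong).** *Let $X$ be a normal $\mathbb Q$-factorial compact Kähler threefold with terminal singularities, and let $G\subseteq \operatorname{Aut}(X)$ be of maximal rank.*

1. *If $K_X$ is not pseudo-effective, then $X$ is rationally connected and projective.*
2. *If $K_X$ is pseudo-effective, then $\kappa(X)=0$ and $X$ is bimeromorphic to $X_{\min}:=T/H$, where $T$ is a complex $3$-torus and $H$ is a finite group acting freely outside a finite set. The group $G$ descends to a subgroup $G|_{X_{\min}}\subseteq\operatorname{Aut}(X_{\min})$, and lifts to $G_T\subseteq\operatorname{Aut}(T)$ with $G_T/H\cong G|_{X_{\min}}$.*

### Known proofs

D.-Q. Zhang [Zha] treated projective varieties of dimension $\ge3$ by an equivariant minimal model program (MMP). The proof in [Zho1] uses Zhang's theorem, the MMP and abundance for Kähler threefolds, and a case analysis of Albanese closures.

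After an issue was found in the abundance theorem used there, Zhong gave a second proof [Zho2], which also covers klt threefolds. It constructs an equivariant log MMP, then applies the transcendental base-point-free theorem and abundance for numerically trivial pairs. Hacon and Xie [HX] have recently developed the Kähler MMP and the base-point-free theorem in all dimensions. We use none of these results.

The proofs in [Zha], [Zho1] and [Zho2] all rest in the end on the characterisation of torus quotients by $c_1=c_2=0$, and so does ours. The difficulty is to construct a model to which this criterion applies; see Remark 1.7 and Proposition 2.9 in the arXiv version of [Zho1].

### What is new

We construct that model by a single application of Grauert's contraction criterion.

Let $\xi$ be the sum of the Dinh–Sibony eigenclasses. The earlier proofs use Zhang's observation that $c\cdot\xi^{n-p}=0$ for a periodic $(p,p)$-class $c$ with $0<p<n$. Our Lemma 1 says that **one factor $\xi$ suffices**:
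$$c\cdot\xi\cdot\alpha^{n-p-1}=0\qquad\text{for every }(1,1)\text{-class }\alpha .$$
Hence $\xi$ restricts to zero on every periodic proper subvariety, which is what Grauert's criterion needs. In [Zho2] this vanishing is obtained only after the MMP and the base-point-free theorem have been applied. Proving it first makes both unnecessary. The same lemma also yields a pluricanonical form, which replaces abundance.

We obtain the following theorem. Theorem A follows from it by resolving singularities (§6).

**Theorem B.** *Let $M$ be a compact Kähler manifold of dimension $n\ge3$, and let $G\subseteq\operatorname{Aut}(M)$ be of maximal rank.*

1. *If $K_M$ is not pseudo-effective, then $M$ is rationally connected and projective.*
2. *If $K_M$ is pseudo-effective, then $\kappa(M)=0$ and there is a $G$-equivariant bimeromorphic morphism $M\to T/H$. Here $T$ is a complex torus and $H$ is a finite group acting freely outside a finite set. The action of $G$ on $T/H$ lifts to $G_T\subseteq\operatorname{Aut}(T)$ with $G_T/H\cong G$.*

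To my knowledge, Theorem B is new for non-projective manifolds of dimension $\ge4$. It answers Question 1.3 of the arXiv version of [Zho1].

## 2. Quoted results

Only the first of the following results concerns group actions. In dimension three, all except (C) are also used in Zhong's proofs.

**(A) Eigenclasses** [DS, §4]. If $G$ is of maximal rank on a compact Kähler $n$-fold, there are nef classes $\xi_1,\dots,\xi_n$ that are common eigenvectors of $G$ and satisfy $\xi_1\cdots\xi_n>0$.

**(B) Kähler currents** [DP, Theorem 0.5], [Bou, Theorem 3.17]. On a compact Kähler $n$-fold $M$, a nef class $\xi$ with $\xi^n>0$ is big, that is, it contains a Kähler current. Let $Z(\xi)$ be its *non-Kähler locus*, the set of points at which every Kähler current in $\xi$ has positive Lelong number. This is a proper analytic subset, and some Kähler current in $\xi$ has analytic singularities exactly along it.

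Resolve the singularities of that current and subtract a small exceptional divisor from its smooth part. This gives, as usual, a modification $\mu:N\to M$, isomorphic over $M\setminus Z(\xi)$, such that
$$\mu^*\xi=\omega_N+\sum a_j[E_j],\qquad a_j>0. \tag{1}$$
Here $N$ is smooth, $\omega_N$ is a Kähler class, and the $E_j$ are smooth prime divisors whose union is $\mu^{-1}(Z(\xi))$.

**(C) Grauert's criterion** [Gra, §3]. Let $D$ be an effective divisor on a compact complex manifold $N$. Suppose $\mathcal O_N(-D)$ is ample on each irreducible component of $D$, and hence on $D$. Then there is a morphism onto a normal compact space that contracts the connected components of $D$ to distinct points and is an isomorphism elsewhere.

**(D) Descent of classes** [KM, Theorem 5.22], [HP, Lemma 3.3]. Canonical singularities are rational. Let $\pi:M\to Y$ be a bimeromorphic morphism from a compact Kähler manifold to a normal space with rational singularities. Then $\pi^*:H^{1,1}_{\rm BC}(Y)\to H^{1,1}(M,\mathbb R)$ is injective. Its image consists of the classes of degree zero on all contracted curves.

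**(E) Torus criterion** ([GK, Corollary 1.2] for $n=3$; [CGG, Theorem A] with [GK, Proposition 5.3] in general). Let $Y$ be a compact space of dimension $n\ge3$ with canonical singularities and $K_Y\sim_{\mathbb Q}0$. Let $\pi:M\to Y$ be a resolution that is isomorphic over the complement of a finite set. If $c_2(M)\cdot(\pi^*\eta)^{n-2}=0$ for a Kähler class $\eta$ on $Y$, then $Y\cong T/H$, where $T$ is a complex torus and $H$ is a finite group acting freely in codimension two.

**(F) Rational curves.** A compact Kähler manifold whose canonical class is not pseudo-effective is uniruled. This is [Bru] in dimension three. In general it is the preprint [Ou], which we need only for Theorem B(1) with $n\ge4$.

Every compact Kähler manifold $M$ has an almost holomorphic *rational quotient* $M\dashrightarrow R$. Its fibre through a very general point $x$ is the set of points joined to $x$ by chains of rational curves. If $R$ is a point, then $M$ is projective and rationally connected [Cam1, Cam2, KMM].

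We also use three elementary facts.

- An intersection number of nef classes and one pseudo-effective class is non-negative.
- If $\omega$ is Kähler, then $\beta\cdot\omega^{n-1}>0$ for every nef $\beta\ne0$. So this degree is comparable to $\|\beta\|$ on the nef cone.
- The regularised maximum $\widetilde\max(u,v)$ of two smooth functions is smooth and equals $\max(u,v)$ where $|u-v|>1$. It satisfies any lower bound for $dd^c$ that both $u$ and $v$ satisfy [Dem, I.5.18].

## 3. The estimate

In §§3–5, $M$ and $G$ are as in Theorem B, and $\omega$ denotes a Kähler form on $M$ or its class. A class is *periodic* if a finite-index subgroup of $G$ fixes it.

Take $\xi_1,\dots,\xi_n$ from (A), write $g^*\xi_i=e^{\ell_i(g)}\xi_i$, and put
$$\xi=\xi_1+\dots+\xi_n .$$
Then $\xi$ is nef and big. Since $G$ preserves the number $\xi_1\cdots\xi_n>0$, the homomorphism $\ell=(\ell_1,\dots,\ell_n)$ takes values in the hyperplane $P=\{\sum x_i=0\}\subset\mathbb R^n$.

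For a Kähler class $\alpha$, the class $C\xi-\alpha$ is pseudo-effective for large $C$. Thus $g^*\alpha\cdot\omega^{n-1}\le C\,g^*\xi\cdot\omega^{n-1}$ for all $g\in G$. Kähler classes span $H^{1,1}$, so there is a constant $C'$ with
$$\|g^*|_{H^{1,1}}\|\le C' e^{\max_i\ell_i(g)}\qquad(g\in G). \tag{2}$$

We recall why $\ell(G)$ is a lattice in $P$, as shown in [DS]. By (2) and positive entropy, $\ell$ is injective. If $\ell(g)$ stays bounded, then $(g^{\pm1})^*$ stay bounded on $H^{1,1}$. Then $g^*$ also stays bounded on $H^{2,0}$, because
$$\int g^*\sigma\wedge\overline{g^*\sigma}\wedge\omega^{n-2}=\int\sigma\wedge\bar\sigma\wedge\big((g^{-1})^*\omega\big)^{n-2}.$$
Since $g^*$ preserves the integral lattice of $H^2(M,\mathbb R)$, it takes only finitely many values there, and so does $\ell(g)$. Hence $\ell(G)$ is discrete of rank $n-1=\dim P$.

**Lemma 1.** *Let $c\in H^{p,p}(M,\mathbb R)$ be periodic, with $0<p<n$. Then*
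$$c\cdot\xi\cdot\alpha^{n-p-1}=0\qquad\text{for all }\alpha\in H^{1,1}(M,\mathbb R).$$

*Proof.* Fix $i$. The stabiliser of $c$ also maps onto a lattice in $P$. So for each $t>0$ it contains an element $g$ with
$$\ell_i(g)=-(n-1)t+O(1),\qquad \ell_j(g)=t+O(1)\quad(j\ne i).$$
By (2), $\|g^*\alpha\|=O(e^t)$. Intersection numbers are invariant under $g^*$, so
$$c\cdot\xi_i\cdot\alpha^{n-p-1}=e^{\ell_i(g)}\;c\cdot\xi_i\cdot(g^*\alpha)^{n-p-1}=O(e^{-pt}).$$
Let $t\to\infty$ and sum over $i$. ∎

## 4. The contraction

Put $Z=Z(\xi)$. Scaling a big class does not change its non-Kähler locus. Adding a nef class cannot enlarge it, since a nef class has smooth representatives $\ge-\varepsilon\omega$ for every $\varepsilon>0$. Each of $\xi$ and $g^*\xi$ is a positive multiple of the other plus a nef class. Hence $Z(g^*\xi)=Z(\xi)$, so **$Z$ is $G$-invariant**.

Let $\theta$ be a smooth form in $\xi$. After rescaling $\omega$, (B) gives a function $\varphi$ with
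$$\theta+dd^c\varphi\ge\omega,\qquad \varphi\in C^\infty(M\setminus Z),\qquad \varphi\to-\infty\ \text{ along }Z. \tag{3}$$

**Lemma 2.** *A closed positive $(p,p)$-current $\Theta$ with periodic class and $0<p<n$ is supported in $Z$.*

*Proof.* Fix a compact set $K\subset M\setminus Z$ and $\varepsilon>0$. As $\xi$ is nef, there is a smooth $\psi$ with $\theta+dd^c\psi\ge-\varepsilon\omega$. For large $C$, the form
$$\theta'=\theta+dd^c\,\widetilde\max(\varphi,\psi-C)$$
is smooth on $M$, is $\ge-\varepsilon\omega$ everywhere, and is $\ge\omega$ on $K$. By Lemma 1,
$$0=\int_M\Theta\wedge\theta'\wedge\omega^{n-p-1}\ \ge\ \int_K\Theta\wedge\omega^{n-p}-\varepsilon\int_M\Theta\wedge\omega^{n-p}.$$
Letting $\varepsilon\to0$ shows that $\Theta$ has no mass on $K$. ∎

The next lemma is the analogue of the familiar contraction of the periodic curves of a surface automorphism (see, for example, [CD]).

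**Lemma 3.** *The class $\xi$ has degree zero on every curve in $Z$. There is a $G$-equivariant morphism $\pi:M\to Y$ onto a normal compact space such that $\Sigma=\pi(Z)$ is finite and $\pi:M\setminus Z\to Y\setminus\Sigma$ is an isomorphism.*

*Proof.* We first show:

$(*)$ *If $S$ is a connected compact Kähler manifold and $f:S\to M$ is holomorphic with image in $Z$, then $f^*\xi=0$.*

The image lies in an irreducible component $V$ of $Z$, and we may assume $d=\dim V\ge1$. Let $\nu:\widetilde V\to V$ be a Kähler resolution. Since $G$ permutes the components of $Z$, the class $[V]$ is periodic. The class $\nu^*\omega$ is nef and big, so $\nu^*\omega-\beta$ is pseudo-effective for some Kähler class $\beta$ on $\widetilde V$. Replacing one factor at a time and using Lemma 1, we get
$$0\le\nu^*\xi\cdot\beta^{d-1}\le\nu^*\xi\cdot(\nu^*\omega)^{d-1}=[V]\cdot\xi\cdot\omega^{d-1}=0 .$$
As $\nu^*\xi$ is nef, it is zero.

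Now take a Kähler resolution $S'$ of a component of $S\times_V\widetilde V$ that dominates $S$. The pull-back of $\xi$ to $S'$ is zero. Pull-back under the surjection $S'\to S$ of compact Kähler manifolds is injective, which proves $(*)$. Applied to normalised curves, $(*)$ gives the first assertion.

Restrict (1) to $E_k$. By $(*)$, the class $-\sum_j a_j[E_j]$ is Kähler on each $E_k$. This is an open condition on the $a_j$, so we may make them rational and clear denominators. By Kodaira's theorem we obtain an effective divisor $D$ with support $\mu^{-1}(Z)$ such that $\mathcal O_N(-D)$ is ample on each $E_k$. Let $N\to Y$ be its contraction, given by (C).

The fibres of $\mu$ are connected and $\mu_*\mathcal O_N=\mathcal O_M$, so $N\to Y$ factors through a morphism $\pi:M\to Y$. Topologically, $Y$ is $M$ with each connected component of $Z$ collapsed to a point. By normality, $\mathcal O_Y=\pi_*\mathcal O_M$. Since $Z$ is $G$-invariant, $G$ acts biholomorphically on $Y$. ∎

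## 5. Proof of Theorem B

### Step 1. Two fibrations, and part (1)

Consider either the rational quotient of $M$, or the Albanese map of $M$ onto its image. Each restricts to a proper submersion over a connected dense Zariski open subset of its base. So its general fibres $F$ all have the same cohomology class. Each $g\in G$ sends very general fibres to fibres, so this class is $G$-invariant. A general $F$ is not contained in $Z$. By Lemma 2,
$$\dim F=0\quad\text{or}\quad F=M. \tag{4}$$

If $K_M$ is not pseudo-effective, then $M$ is uniruled by (F), so the fibres of the rational quotient have positive dimension. By (4) its base is a point. This proves part (1).

From now on, assume that $K_M$ is pseudo-effective.

### Step 2. $M$ has a non-zero pluricanonical form

Suppose first that $H^1(M,\mathcal O_M)\ne0$. Then the Albanese map is non-constant, so by (4) it has generic rank $n$. A suitable wedge product of $n$ holomorphic $1$-forms is a non-zero section of $K_M$.

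Now suppose that $H^1(M,\mathcal O_M)=0$. Choose a closed positive current in the invariant class $c_1(K_M)$. By Lemma 2 it is supported in $Z$. The support theorem [Dem, III.2.C] gives
$$c_1(K_M)=\sum b_j[Z_j],\qquad b_j\ge0,$$
where the $Z_j$ are the divisorial components of $Z$. This is a rational linear system in the $b_j$, so it also has a non-negative rational solution. Since $\operatorname{Pic}(M)$ injects into $H^2(M,\mathbb Z)$, some positive multiple of $K_M$ has a non-zero section.

### Step 3. $Y$ is canonical and $K_Y\sim_{\mathbb Q}0$

Let $0\ne s\in H^0(M,mK_M)$ with $m>0$. The divisor of $s$ has invariant class, so it lies in $Z$ by Lemma 2. Thus $s$ trivialises $mK_Y$ on $Y\setminus\Sigma$, and hence on $Y$ by normality. This generator is holomorphic on the resolution $M$, which means that $Y$ has canonical singularities.

For any $s'\in H^0(M,kmK_M)$, the function $s'/s^k$ is holomorphic on $Y\setminus\Sigma$. It extends to $Y$ and is therefore constant. So $\kappa(M)=0$.

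### Step 4. $Y$ is a torus quotient

By Step 3, Lemma 3 and (D), we have $\xi=\pi^*\eta$ for some $\eta\in H^{1,1}_{\rm BC}(Y)$. We check that $\eta$ is Kähler by the usual gluing argument.

Represent $\eta$ by a form $\theta_Y$ with smooth local potentials, and take $\theta=\pi^*\theta_Y$ in (3). Then $\theta_Y+dd^c\varphi$ is a Kähler form on $Y\setminus\Sigma$, and $\varphi\to-\infty$ at $\Sigma$.

Near $y\in\Sigma$, write $\theta_Y=dd^cv$ and choose a local embedding $z$ of $(Y,y)$ into some $(\mathbb C^r,0)$. On a small ball around $y$, put
$$u=\widetilde\max\big(v+\varphi,\ |z|^2-C\big).$$
This function equals $|z|^2-C$ near $y$, so it is smooth and strictly plurisubharmonic on the whole ball. For large $C$ it equals $v+\varphi$ near the boundary. Replacing $\varphi$ by $u-v$ on each of these balls gives a Kähler form on $Y$ in the class $\eta$.

The class $c_2(M)$ is invariant and $n\ge3$. Lemma 1 with $\alpha=\xi$ gives $c_2(M)\cdot(\pi^*\eta)^{n-2}=0$. By (E), $Y\cong T/H$ with $H$ acting freely in codimension two.

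### Step 5. Lifting the action

This is a standard covering argument. Write $Y=\mathbb C^n/\Gamma$, where $\Gamma$ is the group of affine maps lifting $H$. Let $\Lambda\subseteq\Gamma$ be the subgroup of all translations. It is a lattice, and it is normal of finite index in $\Gamma$. Replace $T$ by $\mathbb C^n/\Lambda$ and $H$ by $\Gamma/\Lambda$.

Let $\Delta\subset\mathbb C^n$ be the preimage of $\Sigma$, a closed discrete set. The map $\mathbb C^n\setminus\Delta\to Y\setminus\Sigma$ is a map of manifolds whose Jacobian vanishes on no divisor, and hence nowhere. So $\Gamma$ acts freely off $\Delta$, and $H$ acts freely outside a finite set. Since $\mathbb C^n\setminus\Delta$ is simply connected, it is the universal cover of $Y\setminus\Sigma$.

Let $\widetilde G$ be the group of all lifts of elements of $G$ to this cover, so that $\widetilde G/\Gamma\cong G$. By Hartogs' theorem, these lifts and their inverses extend to $\mathbb C^n$.

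An element of $\Gamma$ has a centraliser of finite index exactly when its linear part is trivial. Hence $\Lambda$ is characteristic in $\Gamma$, and so it is normal in $\widetilde G$. Therefore $G_T=\widetilde G/\Lambda$ is a subgroup of $\operatorname{Aut}(T)$, and $G_T/H\cong G$. ∎

## 6. Proof of Theorem A

Let $r:M\to X$ be the functorial resolution [Wło]. Then $M$ is Kähler and $G$ lifts to $M$. By (D), $r^*$ embeds $H^{1,1}_{\rm BC}(X)$ equivariantly in $H^{1,1}(M,\mathbb R)$. So $G$ is of maximal rank on $M$.

Since $X$ is terminal, $K_M-r^*K_X$ is effective and exceptional. Hence $\kappa(X)=\kappa(M)$, and $K_M$ is pseudo-effective if $K_X$ is. Conversely, a singular metric with plurisubharmonic weights on $K_M$ induces one on a Cartier multiple of $K_X$ outside a set of codimension $\ge2$. Its weights extend because $X$ is normal. Thus $K_X$ is pseudo-effective if and only if $K_M$ is.

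Part (2) now follows from Theorem B(2). In case (1), $M$ is projective and rationally connected, so $X$ is rationally connected and Moishezon. A Kähler Moishezon space with rational singularities is projective [Nam]. ∎

**Remark 1.** Neither $\mathbb Q$-factoriality nor $\dim X=3$ was used. Theorem A holds for canonical singularities in every dimension $n\ge3$. It holds for all rational singularities if $K_X$ and $\kappa(X)$ are read on a resolution.

**Remark 2.** The model $X_{\min}=T/H$ has canonical singularities and torsion canonical class, but it need not be terminal. For example, let $\zeta=e^{2\pi i/3}$ and $E=\mathbb C/\mathbb Z[\zeta]$. Let $X$ be the crepant resolution of $E^3/\langle\zeta\rangle$, and let $G\subset \mathrm{SL}_3(\mathbb Z)$ be the group of totally positive units of a totally real cubic field. Then $X$ is already a smooth minimal model, and $\pi$ contracts its $27$ exceptional planes.

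## References

- [Bou] S. Boucksom, *Divisorial Zariski decompositions on compact complex manifolds*, Ann. Sci. École Norm. Sup. 37 (2004).
- [Bru] M. Brunella, *A positivity property for foliations on compact Kähler manifolds*, Internat. J. Math. 17 (2006).
- [Cam1] F. Campana, *Coréduction algébrique d'un espace analytique faiblement kählérien compact*, Invent. Math. 63 (1981).
- [Cam2] F. Campana, *Orbifolds, special varieties and classification theory: an appendix*, Ann. Inst. Fourier 54 (2004).
- [CD] S. Cantat, C. Dupont, *Automorphisms of surfaces: Kummer rigidity and measure of maximal entropy*, J. Eur. Math. Soc. 22 (2020).
- [CGG] B. Claudon, P. Graf, H. Guenancia, *Numerical characterization of complex torus quotients*, Comment. Math. Helv. 97 (2022); arXiv:2109.06738.
- [Dem] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.
- [DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).
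- [DS] T.-C. Dinh, N. Sibony, *Groupes commutatifs d'automorphismes d'une variété kählérienne compacte*, Duke Math. J. 123 (2004).
- [GK] P. Graf, T. Kirschner, *Finite quotients of three-dimensional complex tori*, Ann. Inst. Fourier 70 (2020); arXiv:1701.04749.
- [Gra] H. Grauert, *Über Modifikationen und exzeptionelle analytische Mengen*, Math. Ann. 146 (1962).
- [HP] A. Höring, T. Peternell, *Minimal models for Kähler threefolds*, Invent. Math. 203 (2016).
- [HX] C. Hacon, L. Xie, *On the Kähler MMP and the transcendental base-point-free theorem*, arXiv:2607.24986.
- [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.
- [KMM] J. Kollár, Y. Miyaoka, S. Mori, *Rationally connected varieties*, J. Algebraic Geom. 1 (1992).
- [Nam] Y. Namikawa, *Projectivity criterion of Moishezon spaces and density of projective symplectic varieties*, Internat. J. Math. 13 (2002).
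- [Ou] W. Ou, *A characterization of uniruled compact Kähler manifolds*, arXiv:2501.18088.
- [Wło] J. Włodarczyk, *Resolution of singularities of analytic spaces*, Proc. Gökova Geometry–Topology Conference 2008 (2009).
- [Zha] D.-Q. Zhang, *$n$-dimensional projective varieties with the action of an abelian group of rank $n-1$*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1412.5779.
- [Zho1] G. Zhong, *Compact Kähler threefolds with the action of an abelian group of maximal rank*, Proc. Amer. Math. Soc. 150 (2022); arXiv:2003.03760.
- [Zho2] G. Zhong, *Existence of the equivariant minimal model program for compact Kähler threefolds with the action of an abelian group of maximal rank*, arXiv:2203.07243.
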